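\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Weakly linked complete graphs: a short proof]{A short proof of the characterisation of weakly linked pairs of complete graphs in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two disjoint graphs in $\real^3$ are \emph{weakly linked} if the largest linking number between a cycle of one and a cycle of the other is $1$. Di, Flapan, Johnson, Thompson and Tuffley determined all the patterns of linking numbers that occur for weakly linked complete graphs $K_m$ and $K_n$. We give a short, self-contained proof of their characterisation, treating all $m,n\geq3$ together.

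The central step is their dichotomy between a common vertex and a common triangle. We prove it by choosing one cycle or theta curve and attaching single ears to it, which makes it unnecessary to classify the linking of $K_4$ with $K_n$ first, or to compare arbitrary pairs of stars.
\end{abstract}

\maketitle

\section{Introduction}

Conway and Gordon~\cite{CG} and Sachs~\cite{Sachs} showed that $K_6$ cannot be embedded in $\real^3$ without two of its cycles having non-zero linking number, and Flapan~\cite{Flapan} showed that large complete graphs force large linking numbers. One may therefore expect the absence of large linking numbers to be very restrictive. Di, Flapan, Johnson, Thompson and Tuffley~\cite{DFJTT} made this precise for the linking between two disjoint complete graphs. The purpose of this paper is to simplify the proof of their result.

Throughout, $G\cong K_m$ and $H\cong K_n$ are disjoint graphs in $\real^3$, with $m,n\geq3$. A \emph{cycle} is an oriented simple closed curve in a graph, and we treat paths and cycles as integral $1$-chains. The only topological fact used in the classification is that linking numbers give a bilinear form
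\[
\Lk\colon H_1(G)\times H_1(H)\to\integer.
\]

\begin{defn}
The graphs $G$ and $H$ are \emph{weakly linked} if $\Lk\neq0$, and $|\Lk(C,D)|\leq1$ for all cycles $C$ of $G$ and $D$ of $H$. A cycle $C$ \emph{links} $H$ if $\Lk(C,\cdot)\neq0$. A \emph{common vertex} of $G$ is one that lies on every triangle of $G$ linking $H$. Common vertices of $H$ are defined in the same way.
\end{defn}

The following notation lets us write each linking pattern as one formula.

\begin{defn}
A \emph{class} on a complete graph $K$ is a homomorphism $H_1(K)\to\integer$. The class $[xy]$ records the coefficient of the oriented edge $xy$. We write $K-p$ for the set of vertices other than $p$, and for $A\subseteq K-p$ we put
\[
[p,A]=\sum_{a\in A}[pa].
\]
If $f$ and $g$ are classes on $G$ and $H$, then $f\otimes g$ is the form $(C,D)\mapsto f(C)g(D)$.

Whenever a triangle $T^*=p_1p_2p_3$ or $U^*=q_1q_2q_3$ has been named, we read its subscripts modulo $3$ and put
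\[
e_i=[p_{i+1}p_{i+2}],\qquad d_i=[q_{i+1}q_{i+2}].
\]
\end{defn}

\begin{thm}[Characterisation, \cite{DFJTT}]
\label{thm:main}
If $G$ and $H$ are weakly linked then, after exchanging them if necessary, exactly one of the following holds.
\begin{enumerate}
\item[(A)] $G$ has a common vertex $p$ and $H$ has a common vertex $q$. Then for some $\ell\geq2$ there are partitions $X_0,\dots,X_{\ell-1}$ of $G-p$ and $Y_0,\dots,Y_{\ell-1}$ of $H-q$ into nonempty sets such that
\begin{equation}
\label{eq:A}
\Lk=\sum_{0\leq j\leq k<\ell}[p,X_j]\otimes[q,Y_k].
\end{equation}
\item[(B)] $H$ has a common vertex $q$, and $G$ has none. Then $m\geq4$, and there are a triangle $T^*$ of $G$ and pairwise disjoint nonempty sets $I_1,I_2,I_3\subseteq H-q$ such that
\begin{equation}
\label{eq:B}
\Lk=\pm\sum_{i=1}^3 e_i\otimes[q,I_i].
\end{equation}
\item[(C)] Neither graph has a common vertex. Then $m,n\geq5$, and there are triangles $T^*$ of $G$ and $U^*$ of $H$ such that
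\begin{equation}
\label{eq:C}
\Lk=\pm\sum_{i=1}^3 e_i\otimes(d_{i+1}-d_{i+2}).
\end{equation}
\end{enumerate}
Conversely, each form so described is the linking form of some embedding of $G$ and $H$, and every embedding with such a linking form is weakly linked.
\end{thm}

\begin{thm}[Dichotomy, \cite{DFJTT}]
\label{thm:dichotomy}
If $G$ and $H$ are weakly linked and $m\geq5$, then $G$ has either a common vertex or a common triangle, but not both. Here $T^*$ is a \emph{common triangle} if, among the other triangles of $G$, those linking $H$ are precisely those with an edge in $T^*$.
\end{thm}

These are Theorems~1.3, 6.1, 6.2 and~6.4 of~\cite{DFJTT}, together with the converses and the cases $\min\{m,n\}\leq4$. In Remarks~\ref{rem:triangle}, \ref{rem:K4} and~\ref{rem:pq} we evaluate the formulas on triangles to recover the original wording.

The proof is arranged as follows. Sections~\ref{sec:curve} and~\ref{sec:theta} describe how a simple closed curve and a theta curve can weakly link a complete graph. Section~\ref{sec:ears} passes directly from a theta curve in $H$ to the whole of $H$. Section~\ref{sec:main} deduces Theorems~\ref{thm:main} and~\ref{thm:dichotomy}.

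The only earlier proof we know of is that of~\cite{DFJTT}. The plan of beginning with a curve and a theta curve comes from there, as do the descriptions obtained in Sections~\ref{sec:curve} and~\ref{sec:theta}. Our proofs of these are shorter, but use some of the same test cycles. The main new step is Section~\ref{sec:ears}. It replaces the proof that linking cycles intersect, the classification for $K_4$, the case analysis of two stars without a common apex, and the separate treatment of $m=5$ \cite[Theorems~2.7, 4.1, 5.3 and~6.1]{DFJTT}. A second saving comes in case~(A), where a chain of sets replaces the construction of an equivalence relation and a cyclic order. No result of~\cite{DFJTT} is assumed, and neither is the lemma of~\cite{Flapan} on which that paper relies.

As in~\cite{DFJTT}, the basic objects are stars.

\begin{defn}
Let $\{p\},O,I$ be nonempty sets partitioning the vertices of an embedded complete graph $K$. A curve $C$ \emph{links $K$ in the star $pOI$} if $\Lk(C,\cdot)=[p,O]$. Equivalently, $\Lk(C,pxy)=1$ for $x\in O$ and $y\in I$, and $C$ has linking number zero with all triangles other than these and their reverses.
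\end{defn}

Special unoriented stars go back to Flapan, Naimi and Pommersheim~\cite{FNP} and Drummond-Cole and O'Donnol~\cite{DO}. Our viewpoint is also close to Zaslavsky's theory of gain graphs~\cite{Z89}. Describing a class by its values on the triangles through one vertex is the usual normalisation along a spanning tree, and what we call an apex is a balancing vertex in the sense of~\cite{Z87}. A common triangle is akin to the fat triangles in Chen and Pivotto's work~\cite{CP} on biased graphs without two disjoint unbalanced cycles. We use no theorems from these papers.

\section{Weak linking with a simple closed curve}
\label{sec:curve}

Let $K$ be a complete graph with at least three vertices. A class $f$ on $K$ is \emph{weak} if $|f(D)|\leq1$ for every cycle $D$. A vertex $p$ is an \emph{apex} of $f$ if $f$ vanishes on every triangle missing $p$. The classes with a given apex form a group. The result of this section says that a curve weakly links $K$ exactly when it links $K$ in a star \cite[Theorem~2.1]{DFJTT}.

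\begin{thm}
\label{thm:star}
A class $f$ on $K$ is weak if and only if $f=[p,O]$ for some vertex $p$ and some $O\subseteq K-p$. Any apex of a weak class $f$ may be used as $p$.
\end{thm}

We will often use the fact that the triangles through any one vertex generate $H_1(K)$. For example, if $p$ is an apex of $f$ and $x_0\neq p$, then $f(pxy)=f(pxx_0)-f(pyx_0)$ for distinct $x,y\notin\{p,x_0\}$, because $f(xyx_0)=0$. Hence
\begin{equation}
\label{eq:apex}
f=\sum_{x\neq p,x_0}f(pxx_0)\,[px].
\end{equation}
Note also that $[p,K-p]=0$, so replacing $A$ by its complement in $K-p$ changes the sign of $[p,A]$.

\begin{lem}
\label{lem:apex}
Every weak class $f$ has an apex.
\end{lem}

\begin{proof}
Fix a vertex $v$, and draw an arrow $x\to y$ whenever $f(vxy)=1$. Then $f=\sum_{x\to y}[xy]$. For distinct $x_1,\dots,x_k\in K-v$ we have
\begin{equation}
\label{eq:path}
\sum_{j=1}^{k-1}f(vx_jx_{j+1})=f(vx_1\cdots x_k)\leq1.
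\end{equation}
Taking $k=3$ shows that the set $O$ of tails of arrows is disjoint from the set $I$ of heads. If either set has at most one element, then some vertex lies on every arrow, and this vertex is an apex. So suppose that $|O|,|I|\geq2$.

Let $x\in O$ and $y\in I$, say $x\to b$ and $a\to y$. We claim that $x\to y$. This is clear if $a=x$ or $b=y$, and otherwise~\eqref{eq:path} applied to $a,y,x,b$ gives $2+f(vyx)\leq1$, as required. Now take distinct $x,x'\in O$ and distinct $y,y'\in I$. If some $z\in K-v$ lay outside $O\cup I$, the sequence $x,y,z,x',y'$ would violate~\eqref{eq:path}. Thus $O\cup I=K-v$, so $f=[v,O]$ and $v$ is an apex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
A cycle leaves $p$ at most once and enters it at most once, so $[p,O]$ is weak. Conversely, let $f$ be weak, and let $p$ be an apex, which exists by Lemma~\ref{lem:apex}. By~\eqref{eq:apex} we may write $f=\sum_{x\neq p}c_x[px]$ with $c_x\in\integer$, and since $[p,K-p]=0$ we may assume that $\min c_x=0$. As $c_x-c_y=f(pxy)\leq1$, every $c_x$ is $0$ or $1$.
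\end{proof}

\begin{lem}
\label{lem:nested}
If $[p,A]-[p,B]$ is weak, then $A\subseteq B$ or $B\subseteq A$.
\end{lem}

\begin{proof}
If $x\in A\setminus B$ and $y\in B\setminus A$, the class takes the value $2$ on $pxy$.
\end{proof}

\section{Weak linking with a $\Theta$ curve}
\label{sec:theta}

A \emph{theta curve} consists of three internally disjoint paths, its \emph{branches}, joining two vertices. Suitably oriented, its three cycles sum to zero. A theta curve weakly linking $K$ therefore gives three weak classes with sum zero, and one of the two parts of the next theorem applies (compare \cite[Theorem~3.1]{DFJTT}).

\begin{thm}
\label{thm:theta}
Let $f_1,f_2,f_3$ be weak classes on $K$.
\begin{enumerate}
\item
\label{part:apex}
Suppose that they have a common apex $p$, and that $f_i+f_j$ is weak for $i\neq j$. Then there are a sign $\eps$ and pairwise disjoint sets $I_i\subseteq K-p$ such that $f_i=\eps[p,I_i]$ for all $i$.
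\item
\label{part:noapex}
Suppose that they have no common apex, and that $f_1+f_2+f_3=0$. Then there are a sign $\eps$ and a triangle $T^*$ such that $f_i=\eps(e_{i+2}-e_{i+1})$ for all $i$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) When $f_i=0$ we put $I_i=\emptyset$ and ignore the index $i$. For either sign $\eps$, Theorem~\ref{thm:star} writes each remaining class as $\eps[p,I_i]$ with $I_i\neq\emptyset$. By Lemma~\ref{lem:nested}, applied to $I_i$ and the complement of $I_j$, any two of these sets are disjoint or cover $K-p$. Changing $\eps$ complements the sets and exchanges these two alternatives, so we may assume that at least half of the pairs are disjoint. This settles the matter unless there are three sets, with $I_1$, say, disjoint from $I_2$ and $I_3$. But then $I_2$ and $I_3$ do not cover $K-p$, so they too are disjoint.

(2) Let $p_i$ be an apex of $f_i$. An apex of two of the classes would be an apex of the third, so no two share an apex, and $T^*=p_1p_2p_3$ is a triangle. There is a vertex $x$ outside $T^*$, since in $K_3$ every vertex is an apex of every class.

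If $y$ is another vertex outside $T^*$, then $f_2$ and $f_3$ vanish on $p_1yx$, and so $f_1$ does too. Put $a_{ij}=f_i(p_ip_jx)$. Then~\eqref{eq:apex} reads
\[
f_1=a_{12}[p_1p_2]+a_{13}[p_1p_3].
\]
Both coefficients are $\pm1$, since neither $p_2$ nor $p_3$ is an apex of $f_1$. They are equal, since $|a_{12}-a_{13}|=|f_1(T^*)|\leq1$. Likewise $a_{21}=a_{23}$ and $a_{31}=a_{32}$. Evaluating $f_1+f_2+f_3$ on $p_ip_jx$ gives $a_{ij}=a_{ji}$. So all the $a_{ij}$ equal one sign $\eps$, and
\[
f_i=\eps\bigl([p_ip_{i+1}]+[p_ip_{i+2}]\bigr)=\eps(e_{i+2}-e_{i+1}).\qedhere
\]
\end{proof}

\section{From a $\Theta$ curve to a complete graph}
\label{sec:ears}

In this section we show that, without a common vertex, all the linking is carried by three edges.

\begin{thm}
\label{thm:carry}
Suppose that $G$ and $H$ are weakly linked and that $G$ has no common vertex. Then $m\geq4$, and there are a triangle $T^*$ of $G$ and non-zero classes $\alpha_1,\alpha_2,\alpha_3$ on $H$ such that
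\begin{equation}
\label{eq:carry}
\Lk=\sum_{i=1}^3e_i\otimes\alpha_i.
\end{equation}
\end{thm}

We need two lemmas. An \emph{ear} of a subgraph $L$ of $H$ is a path in $H$ joining two distinct vertices of $L$, with no edge or interior vertex in $L$.

\begin{lem}
\label{lem:ears}
Let $L$ be a cycle or theta curve in $H$. For each ear $E$ of $L$ choose a cycle $D_E$ of $L\cup E$ containing $E$. Then $H_1(L)$ and the cycles $D_E$ generate $H_1(H)$.
\end{lem}

\begin{proof}
Fix an edge $ab$ of $L$. The triangles through $a$ generate $H_1(H)$, and $axy=abxy-abx$ for $x,y\neq b$, so the cycles through $ab$ generate it too. Such a cycle contains at least two vertices of $L$, and the vertices of $L$ cut it into ears and edges of $L$. Subtracting $\pm D_E$ for each of these ears leaves an element of $H_1(L)$.
\end{proof}

\begin{lem}
\label{lem:translate}
Let $T^*$ be a triangle of $G$, where $m\geq5$. If $h$ is a class on $G$ such that $h+e_1$, $h+e_2$ and $h+e_3$ are weak, then $h$ lies in the group $\langle e_1,e_2,e_3\rangle$.
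\end{lem}

\begin{proof}
Let $x,y$ be distinct vertices outside $T^*$, and put $b_i=h(p_ixy)$ and $s=b_1+b_2+b_3$. If a cycle $C$ runs along $p_1p_2$ from $p_1$ to $p_2$ and uses no other edge of $T^*$, then $h(C)$ and $h(C)+1$ are the values on $C$ of the weak classes $h+e_1$ and $h+e_3$. So $h(C)\in\{-1,0\}$. It follows that
\begin{align*}
h(p_1p_2xy)-h(p_1p_2yx)&=b_1+b_2,\\
h(p_1p_2xp_3y)-h(p_1p_2yp_3x)&=b_1+b_2-2b_3=s-3b_3
\end{align*}
both have absolute value at most $1$. By cyclic symmetry $|s-3b_i|\leq1$ for all $i$, so each $b_i$ is the integer nearest to $s/3$. The $b_i$ are therefore equal, and $|b_1+b_2|\leq1$ makes them zero.

Thus $h$ vanishes on $p_ixy$, and hence on $xyz=p_1xy+p_1yz+p_1zx$, for all distinct $x,y,z$ outside $T^*$. Fixing $x$ and comparing values on the triangles through $x$, we obtain $h=\sum_i h(xp_{i+1}p_{i+2})\,e_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carry}]
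For $D\in H_1(H)$ let $\Phi(D)$ be the class $\Lk(\cdot,D)$ on $G$. It is weak when $D$ is a cycle, and a common vertex of $G$ is the same thing as an apex of every $\Phi(D)$. In particular $m\geq4$.

It suffices to find a triangle $T^*$ such that $\Phi$ takes values in $\langle e_1,e_2,e_3\rangle$. Indeed, \eqref{eq:carry} then holds with $\alpha_i=\Lk(xp_{i+1}p_{i+2},\cdot)$ for any $x$ outside $T^*$, and if $\alpha_i$ were zero then $p_i$ would be a common vertex. When $m=4$ any triangle will do, since the $e_i$ generate all classes. So let $m\geq5$.

\subsection*{Step 1: There is a theta curve in $H$ whose three classes have no common apex}
Suppose not. We will find a cycle $D$ and an apex $p$ of $\Phi(D)$ such that $p$ is an apex of all three classes of every theta curve containing $D$. By Lemma~\ref{lem:ears} with $L=D$, this makes $p$ a common vertex, a contradiction.

If the class of some cycle $D$ has only one apex $p$, then $D$ and $p$ are as required. Otherwise the class of every cycle has at least two apices. By~\eqref{eq:apex}, a non-zero weak class with two apices $p,p'$ is $\pm[pp']$. Three such classes cannot sum to zero. For among the three edges involved, some edge occurs an odd number of times; one of the $m-2\geq3$ triangles on that edge avoids the other edges involved; and the sum is odd on this triangle. Hence in every theta curve one of the three classes is zero. Choose any cycle $D$ with $\Phi(D)\neq0$. The classes of a theta curve containing $D$ are $0$ and $\pm\Phi(D)$, so any apex of $\Phi(D)$ serves as $p$.

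\subsection*{Step 2: This theta curve determines the triangle}
Let $\Theta$ be the theta curve of Step~1, with branches $P_1,P_2,P_3$ oriented from $u$ to $v$. Apply Theorem~\ref{thm:theta}\eqref{part:noapex} to the classes $f_i=\Phi(P_{i+2}-P_{i+1})$. After exchanging $u$ and $v$ if $\eps=-1$, we have a triangle $T^*$ with
\begin{equation}
\label{eq:branches}
\Phi(P_i-P_j)=e_i-e_j\qquad\text{for all $i,j$}.
\end{equation}
Thus $\Phi$ maps $H_1(\Theta)$ into $\langle e_1,e_2,e_3\rangle$.

Let $E$ be an ear of $\Theta$, with ends $a$ and $b$. We claim that, with the ends suitably named, $\Theta$ contains paths $Q_1,Q_2,Q_3$ from $a$ to $b$ such that $Q_i-Q_j=P_i-P_j$. If one branch contains both ends, name them so that $a$ comes first, and let $A$ and $B$ be the segments of this branch from $u$ to $a$ and from $b$ to $v$. Otherwise the ends are interior to different branches, and we take $A$ from $u$ to $a$ along the branch of $a$, and $B$ from $b$ to $v$ along the branch of $b$. Put
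\[
Q_i=P_i-A-B.
\]
In the first case these chains are the segment from $a$ to $b$ and two paths of the form $a\cdots u\cdots v\cdots b$. In the second they are the paths $a\cdots v\cdots b$, $a\cdots u\cdots b$ and $a\cdots u\cdots v\cdots b$. This proves the claim.

Orient $E$ from $b$ to $a$, so that each $E+Q_i$ is a cycle. By~\eqref{eq:branches} the class $h=\Phi(E+Q_i)-e_i$ does not depend on $i$. Each $h+e_i$ is weak, so Lemma~\ref{lem:translate} places $h$, and with it $\Phi(E+Q_1)$, in $\langle e_1,e_2,e_3\rangle$. Lemma~\ref{lem:ears} with $L=\Theta$ now shows that all values of $\Phi$ lie in this group.
\end{proof}

\section{Proofs of the main results}
\label{sec:main}

We first deduce the dichotomy. We then prove cases (B) and (C) of Theorem~\ref{thm:main} in Section~\ref{sec:triangle}, case (A) in Section~\ref{sec:vertex}, and the converse in Section~\ref{sec:realise}.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
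If $G$ has no common vertex, take $T^*$ from Theorem~\ref{thm:carry}. A triangle $T\neq T^*$ contains at most one edge of $T^*$. By~\eqref{eq:carry}, $\Lk(T,\cdot)$ is one of the non-zero classes $\pm\alpha_i$ if it contains one, and is zero otherwise. So $T^*$ is a common triangle.

Conversely, if $T^*$ is a common triangle, then all the triangles $xp_ip_j$ with $x$ outside $T^*$ link $H$. There are at least two choices of $x$, so no vertex lies on all of them.
\end{proof}

For $m\geq5$ a common triangle is unique, because the vertices outside it are the ends of the edges that lie in no triangle linking $H$.

\subsection{Embeddings in which $G$ has no common vertex}
\label{sec:triangle}

We use the following observation, valid for any triangle $T^*$ of $G$ when $m\geq4$.
\begin{itemize}
\item[$(*)$] For every cycle $C$, the vector $(e_1(C),e_2(C),e_3(C))$ is, up to sign, the indicator vector of a subset of $\{1,2,3\}$. Every nonempty subset occurs.
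\end{itemize}
This holds because a nonempty set of edges of $T^*$ is either all of $T^*$ or a path, and such a path can be closed up through a fourth vertex.

\begin{proof}[Proof of Theorem~\ref{thm:main}, case \textup{(B)}]
Write $\Lk$ as in Theorem~\ref{thm:carry}. By $(*)$, the classes $\alpha_i$ and $\alpha_i+\alpha_j$ with $i\neq j$ have the form $\Lk(C,\cdot)$ for cycles $C$, so they are weak and have apex $q$. Theorem~\ref{thm:theta}\eqref{part:apex} gives~\eqref{eq:B}, and $I_i\neq\emptyset$ because $\alpha_i\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case \textup{(C)}]
Apply Theorem~\ref{thm:carry} to both graphs. We obtain $m,n\geq4$ and triangles $T^*$, $U^*$ with
\[
\Lk=\sum_{i,j}M_{ij}\,e_i\otimes d_j,
\]
where the $3\times3$ integer matrix $M$ has no zero row or column. By $(*)$ in both graphs, the entries of any submatrix of $M$ sum to $0$ or $\pm1$. So all entries are $0$ or $\pm1$, and:
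\begin{itemize}
\item[$(**)$] Two entries of the same sign lie in different rows and columns, and one of the other two corners of the $2\times2$ submatrix they span has the opposite sign.
\end{itemize}

Suppose that each sign occurs at most twice. There are at least three non-zero entries, so two have the same sign $\sigma$, and by $(**)$ the submatrix they span contains an entry $-\sigma$. The remaining row and column are non-zero. Only one more non-zero entry is available, so it is a $-\sigma$ where this row and column meet. But then the two entries $-\sigma$ violate $(**)$.

Hence some sign occurs three times. Applying $(**)$ to the three pairs gives three different entries of the other sign, so every row and column contains each of $1$, $-1$ and $0$ once. Relabelling the $q_j$ permutes the $d_j$ up to a common sign, so we may put the zeros on the diagonal. Then $M_{i,i+1}=-M_{i,i+2}=M_{12}$ for all $i$, which is~\eqref{eq:C}.

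Finally, \eqref{eq:C} gives $\Lk(T^*,\cdot)=0$. If $m=4$ the fourth vertex of $G$ would be a common vertex, so $m\geq5$. Similarly $n\geq5$.
\end{proof}

\begin{remark}
\label{rem:triangle}
Reversing the orientation of $\real^3$ if necessary, take the sign in~\eqref{eq:B} or~\eqref{eq:C} to be $+$. Let $X$ and $Y$ be the sets of vertices outside $T^*$ and $U^*$, and for $x\in X$, $y\in Y$ put $T_i(x)=p_{i+2}p_{i+1}x$ and $U_i(y)=q_{i+2}q_{i+1}y$.

In case (B), let $I_0$ be the complement of $I_1\cup I_2\cup I_3$ in $H-q$, and let $O_i$ be the complement of $I_i$. Then $T_i(x)$ links $H$ in the star $qO_iI_i$. The triangle $T^*$ links $H$ in $qO_0I_0$ if $I_0\neq\emptyset$, and does not link $H$ otherwise.

In case (C), $T_i(x)$ links $H$ in the star $q_i\{q_{i+1},q_{i+2}\}Y$, and $U_i(y)$ links $G$ in the star $p_iX\{p_{i+1},p_{i+2}\}$. Up to orientation, no other triangle of either graph links the other. These are cases (D1) and (D2) of \cite[Theorem~6.2]{DFJTT}.
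\end{remark}

\begin{remark}
\label{rem:K4}
Let $G\cong K_4$ be weakly linked with $H$. Then~\eqref{eq:carry} holds for any triangle $T^*$, with some $\alpha_i$ possibly zero. If $H$ has a common vertex, the proof of case (B) gives~\eqref{eq:B}, with at most two of $I_0,\dots,I_3$ empty since $\Lk\neq0$. If $H$ has none, then case (B) holds with the graphs exchanged. So $G$ has a common vertex $p_0$, the three sets are singletons, and $\Lk=\pm\sum_i[p_0p_i]\otimes d_i$. As $[p_0p_i]=e_{i+2}-e_{i+1}$ in $K_4$, this is formula~\eqref{eq:C}, and $n\geq5$ as above. These are the two cases of \cite[Theorem~4.1]{DFJTT}.
\end{remark}

\subsection{Embeddings in which both graphs have a common vertex}
\label{sec:vertex}

Here both partitions come from a single chain of sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}, case \textup{(A)}]
Fix $x_0\in G-p$. By~\eqref{eq:apex},
\[
\Lk=\sum_{x\in G-p}[px]\otimes\beta_x,
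\]
where $\beta_{x_0}=0$ and $\beta_x=\Lk(pxx_0,\cdot)$ for $x\neq x_0$. Each $\beta_x$ is weak with apex $q$, so $\beta_x=[q,A_x]$ by Theorem~\ref{thm:star}. We take $A_x=H-q$ when $\beta_x=0$, so that no $A_x$ is empty. For $x\neq y$ the class $\beta_x-\beta_y=\Lk(pxy,\cdot)$ is weak, so by Lemma~\ref{lem:nested} the sets $A_x$ form a chain. List its distinct members as
\[
H-q=B_0\supsetneq B_1\supsetneq\dots\supsetneq B_{\ell-1},
\]
and put $B_\ell=\emptyset$. The sets $X_j=\{x:A_x=B_j\}$ and $Y_j=B_j\setminus B_{j+1}$, for $0\leq j<\ell$, are nonempty and partition $G-p$ and $H-q$. We have $\Lk=\sum_j[p,X_j]\otimes[q,B_j]$, which is~\eqref{eq:A}, and $\ell\geq2$ because $\Lk\neq0$.
\end{proof}

\begin{remark}
\label{rem:pq}
Let $j<k$, and take $x_j\in X_j$, $x_k\in X_k$, $y_j\in Y_j$ and $y_k\in Y_k$. Formula~\eqref{eq:A} gives the non-zero classes
\begin{align*}
\Lk(px_jx_k,\cdot)&=[q,\,Y_j\cup\dots\cup Y_{k-1}],\\
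\Lk(\cdot,qy_jy_k)&=-[p,\,X_{j+1}\cup\dots\cup X_k].
\end{align*}
A triangle $pxx'$ or $qyy'$ whose last two vertices lie in the same part does not link the other graph. Clearly $\ell\leq\min\{m,n\}-1$, so this is \cite[Theorem~6.4]{DFJTT}.
\end{remark}

\subsection{Realising the linking forms}
\label{sec:realise}

Explicit embeddings are drawn in~\cite{DFJTT}. For existence it is enough to use the standard finger move of one edge around another, described for instance in~\cite{AKS}.

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Start with piecewise linear embeddings of $G$ and $H$ in disjoint balls, so that $\Lk=0$. Given edges $xy$ of $G$ and $uv$ of $H$, replace $xy$ by its band sum with a small meridian of $uv$, along a band that otherwise misses both graphs. This adds $\pm[xy]\otimes[uv]$ to $\Lk$, and a half twist in the band changes the sign. Each of \eqref{eq:A}--\eqref{eq:C} is a sum of such terms, and so is realised.

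Now take any embedding with one of these forms. The form is non-zero by the evaluations in Remarks~\ref{rem:triangle} and~\ref{rem:pq}. By Theorem~\ref{thm:star}, it remains to check that each cycle $C$ of $G$ that links $H$ does so in a star.

For~\eqref{eq:A}, the class $\Lk(C,\cdot)$ depends only on the edges of $C$ at $p$. It is therefore zero or the class of a triangle $pxx'$, and Remark~\ref{rem:pq} applies. For~\eqref{eq:B}, by $(*)$ it is $\pm[q,\bigcup_{i\in J}I_i]$ for some $J\subseteq\{1,2,3\}$. For~\eqref{eq:C}, the three classes $d_{i+1}-d_{i+2}=-[q_i,\{q_{i+1},q_{i+2}\}]$ sum to zero, so by $(*)$ it is zero or, up to sign, one of these three.
\end{proof}

\end{document}
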